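\documentclass[a4paper,11pt]{amsart}
\usepackage{latexsym,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}[section]
\renewcommand\theclaim{(\arabic{section}.\arabic{claim})}
\newenvironment{claim}{\refstepcounter{claim}\par\bigskip\noindent\textbf{\theclaim}}{\par\smallskip}

\title[Desarguesian derived planes]{Laguerre planes and pseudo-ovals with Desarguesian derived planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite Laguerre plane of odd order is Miquelian as soon as one of its derived planes is Desarguesian. We study planes of even order by means of the right multiplication groups of their derived planes. We prove that a finite Laguerre plane is ovoidal if and only if all its derived planes are Desarguesian. We also prove that a pseudo-oval or pseudo-hyperoval is elementary as soon as three of its members induce Desarguesian spreads, with no restriction on the field or the dimension. The latter result extends to large pseudo-arcs, that is, to long additive MDS codes of dimension three.
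\end{abstract}

\maketitle

\section{Introduction}

A \textit{Laguerre plane} carries at each of its points an affine plane, called the \textit{derived plane.} The standard finite examples are the \textit{ovoidal} Laguerre planes, formed by the plane sections of a cone over an oval. All derived planes of an ovoidal Laguerre plane are Desarguesian, and it is natural to ask whether this local property characterizes them.

The question has a linear version. Let $q$ be a prime power and $V=\mathbb{F}_q^{3h}$. A \textit{pseudo-arc} is a set of $h$-dimensional subspaces of $V$, any three of which span $V$. Pseudo-arcs of size $q^h+1$ and $q^h+2$ are called \textit{pseudo-ovals} and \textit{pseudo-hyperovals.} Pseudo-ovals describe the translation generalized quadrangles of order $q^h$ \cite[Chapter 8]{PayneThas} and the elation Laguerre planes \cite{Steinke}. A pseudo-arc is \textit{elementary} if it comes from an arc of $\PG(2,q^h)$ by field reduction. Projection from a member turns the other members into a partial spread, and the member is \textit{regular} if this partial spread lies in a Desarguesian spread. One asks whether a pseudo-oval with only regular members must be elementary.

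In odd order, both questions are answered by Segre's theorem on ovals. One Desarguesian derived plane makes a Laguerre plane Miquelian (Chen and Kaerlein \cite{ChenKaerlein}), and one regular member makes a pseudo-oval elementary (Casse, Thas and Wild \cite{CasseThasWild}). In even order there is no classification of ovals, and this approach is not available.

This paper answers both questions in the affirmative in even order. For pseudo-ovals and pseudo-hyperovals, three regular members turn out to be enough. For Laguerre planes, it is enough to know the derived planes at the points of two generators and at one further point; no group of automorphisms is assumed.

The closest earlier result is due to Rottey and Van de Voorde \cite{RotteyVandeVoorde}. They proved that a pseudo-oval or pseudo-hyperoval with only regular members is elementary if $q>2$ is even and $h$ is a prime, and they deduced a characterization of certain ovoidal planes among the elation Laguerre planes. Thas \cite{Thas} gave another proof and weakened the regularity hypothesis slightly. As far as we know, the cases where $q=2$ or $h$ is composite have remained open, as has the question for general Laguerre planes. The hypothesis of three regular members appears in the work of Adriaensen and Ball \cite{AdriaensenBall} on additive MDS codes. They showed that it makes a pseudo-arc of size greater than $\max\{q^{h-1},hq-1\}+3$ elementary when $h\in\{2,3\}$. We obtain this for every $h$.

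\medskip

Our starting point is the idea of Nagy \cite{Nagy} to study a spread set through the group it generates, the \textit{right multiplication group} of the quasifield, and to control changes of coordinates by the normalizer of this group. We apply it to three derived planes at once. Each of the three spread sets lies in the product of the other two. When the planes are Desarguesian, the spread sets are cyclic groups, and this relation forces the product of any two of them to be a group. For pseudo-arcs, the same reasoning applies to their linear spans. For Laguerre planes, where there is no vector space to begin with, we use in addition a theorem of Kegel \cite{Kegel} on triply factorized groups. Background on planes, spreads and ovals can be found in \cite{HughesPiper}.

\section{Pseudo-arcs, spreads and quasifields}
\label{sec:geom}

In this section we fix the terminology and attach three sets of matrices to a pseudo-arc. All maps act on the right. By a \textit{subfield} of $\End_{\mathbb{F}_q}(U)$ we mean an $\mathbb{F}_q$-subalgebra which contains the identity and is a field.

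Let $W=\mathbb{F}_q^h$. If $K$ is a subfield of $\End_{\mathbb{F}_q}(W)$ of order $q^h$, then $W$ has dimension one over $K$. Hence $K$ is its own centralizer. The group $K^*$ is called a \textit{Singer group.}

\begin{definition}
Let $U$ be a vector space over $\mathbb{F}_q$. A set of $h$-dimensional subspaces of $U$ is \emph{elementary} if $\End_{\mathbb{F}_q}(U)$ has a subfield of order $q^h$ which leaves each of them invariant. A member $X$ of a pseudo-arc $\mathcal{K}$ in $V$ is \emph{regular} if the partial spread
\[\mathcal{K}/X=\{(Y+X)/X \mid Y\in\mathcal{K},\ Y\neq X\}\]
of $V/X$ is elementary, that is, contained in a Desarguesian spread.
\end{definition}

Every member of an elementary pseudo-arc is regular. If $\mathcal{K}$ is a pseudo-hyperoval then $\mathcal{K}/X$ is a spread, and if $\mathcal{K}$ is a pseudo-oval then $\mathcal{K}/X$ has a unique completion to a spread. In these cases, $X$ is regular precisely when this spread is Desarguesian.

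Suppose that a partial spread of $W\oplus W$ contains $W\oplus 0$, $0\oplus W$ and the diagonal. Its members other than the first two are the graphs of the elements of a set $\mathcal{S}\subseteq \GL(W)$ with $1\in\mathcal{S}$. For a full spread, $\mathcal{S}$ is the set of nonzero right multiplications of a quasifield.

\begin{lemma}\label{lm:field}
If this partial spread is elementary, then $\mathcal{S}$ is contained in a Singer group.
\end{lemma}
\begin{proof}
A field leaving both axes and the diagonal invariant consists of maps $(w,w')\mapsto (wk,w'k)$, where $k$ runs through a subfield $K$ of $\End_{\mathbb{F}_q}(W)$ of order $q^h$. The graph of $a$ is invariant if and only if $a$ centralizes $K$, that is, $a\in K$.
\end{proof}

Let $X_1,X_2,X_3$ be members of a pseudo-arc $\mathcal{K}$ of size $m+3$, where $m\geq 1$. Then $V=X_1\oplus X_2\oplus X_3$, and each of the other members projects bijectively onto each summand. We identify the summands with $W$ in such a way that a fourth member becomes $\{(w,w,w)\mid w\in W\}$. The members other than $X_1,X_2,X_3$ now have the form
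\begin{equation}\label{eq:normal}
Y_t=\{(w,wa_t,wc_t)\mid w\in W\}, \qquad a_t,c_t\in\GL(W),\quad t=1,\ldots,m.
\end{equation}
Put $b_t=a_t^{-1}c_t$. The images of $Y_t$ in $V/X_3$, $V/X_1$ and $V/X_2$ are the graphs of $a_t$, $b_t$ and $c_t$, respectively. Distinct members have distinct images. This leads to the following notion.

\begin{definition}
Let $A,B,C$ be subgroups of a group. A \emph{link of length $m$} for $(A,B,C)$ is a family of $m$ triples $(a_t,b_t,c_t)\in A\times B\times C$ such that $a_tb_t=c_t$ for all $t$, the $a_t$ are pairwise distinct, the $b_t$ are pairwise distinct, and the $c_t$ are pairwise distinct.
\end{definition}

Thus, by Lemma \ref{lm:field}, three regular members of $\mathcal{K}$ yield three Singer groups with a link of length $|\mathcal{K}|-3$.

\section{Linked groups}

We first look at a link which exhausts the three groups.

\begin{lemma}\label{lm:product}
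Let $A,B,C$ be subgroups of order $m$ of some group, with a link of length $m$. Then $\langle A,B,C\rangle=AB=AC=CB$.
\end{lemma}
\begin{proof}
The equations $c_t=a_tb_t$, $b_t=a_t^{-1}c_t$ and $a_t=c_tb_t^{-1}$ give
\[C\subseteq AB,\qquad B\subseteq AC,\qquad A\subseteq CB.\]
The first two inclusions show that $AB=AC$. This set is therefore invariant under right multiplication by $B$ and by $C$. By the third inclusion, it is invariant under $A$ as well. As it contains $1$, it is the group $\langle A,B,C\rangle$. Finally, $AB\subseteq CBB=CB$.
\end{proof}

For Singer groups, the argument can be carried out with linear spans, and then a shorter link suffices.

\begin{proposition}\label{pr:fields}
Let $K,L,M$ be subfields of $\End_{\mathbb{F}_q}(W)$ of order $q^h$, and assume that $(K^*,L^*,M^*)$ has a link of length $m>q^{h-1}$. If $h=2$, assume also that $m>2q-2$. Then $K=L=M$.
\end{proposition}

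We prove this in three steps. For subsets $S,S'$ of $\End_{\mathbb{F}_q}(W)$, let $[SS']$ denote the $\mathbb{F}_q$-span of the products $ss'$. Let $P$ be the algebra generated by $K$, $L$ and $M$. Put $E=K\cap L\cap M$, $Q=|E|=q^e$ and $r=h/e$. We have to show that $r=1$.

\begin{claim}\label{claim:tensor}
Any two of the fields $K,L,M$ meet in $E$, and multiplication is an isomorphism of $E$-spaces $K\otimes_E M\to P$.
\end{claim}
\begin{proof}
A proper $\mathbb{F}_q$-subspace of $K$ has at most $q^{h-1}$ elements, so the $a_t$ span $K$. Likewise, the $b_t$ span $L$ and the $c_t$ span $M$. It follows that
\[M\subseteq [KL],\qquad L\subseteq [KM],\qquad K\subseteq [ML].\]
In particular, any two of the fields generate $P$. Moreover, $[KL]=[KM]$, and this space is invariant under right multiplication by $L$ and $M$, hence by $P$. Since it contains $1$, we have $P=[KM]$.

Each of the three fields is its own centralizer. The centralizer of $P$ is therefore the intersection of any two of them, and so it is $E$. The algebra $P$ is irreducible on $W$ because it contains $K$. By the density theorem, $P=\End_E(W)$, which has dimension $r^2$ over $E$. Thus $K\otimes_E M\to P$ is a surjection between $E$-spaces of dimension $r^2$.
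\end{proof}

Call an element of $P$ \textit{decomposable} if it lies in $K^*M^*$. By \ref{claim:tensor}, the decomposable elements correspond to the tensors of rank one in $K\otimes_E M$. We regard $L$ as an $r$-dimensional $E$-space, and denote by $\mathcal{D}$ the set of points of its projective space $\PG(r-1,Q)$ which are spanned by decomposable elements. Each $b_t=a_t^{-1}c_t$ is decomposable, so
\begin{equation}\label{eq:count}
m\leq (Q-1)|\mathcal{D}|.
\end{equation}

\begin{claim}\label{claim:cap}
No three points of $\mathcal{D}$ are collinear.
\end{claim}
\begin{proof}
Let $l=kz$ and $l'=k'z'$ be $E$-independent elements of $L$, where $k,k'\in K^*$ and $z,z'\in M^*$. If $k'\in Ek$, then $l^{-1}l'\in L\cap M=E$. If $z'\in Ez$, then $l'l^{-1}\in L\cap K=E$. Both are impossible. Hence $k,k'$ are independent over $E$, and so are $z,z'$. For $\lambda,\lambda'\in E^*$, the element $\lambda l+\lambda' l'$ is then a tensor of rank two.
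\end{proof}

\begin{claim}\label{claim:rank}
We have $r=1$.
\end{claim}
\begin{proof}
Assume that $r\geq 2$, and fix a point $d\in\mathcal{D}$. There are $(Q^{r-1}-1)/(Q-1)$ lines through $d$. By \ref{claim:cap}, each has at most one further point of $\mathcal{D}$. Together with \eqref{eq:count}, this gives
\[m\leq Q^{r-1}+Q-2.\]
If $e\geq 2$, then $m<2Q^{r-1}=2q^{h-e}\leq q^{h-1}$, contrary to the hypothesis. So $Q=q$, $r=h$ and $m\leq q^{h-1}+q-2$. This contradicts the hypothesis if $q=2$ or $h=2$.

Let $q\geq 3$ and $h\geq 3$. If some line through $d$ had no further point of $\mathcal{D}$, then \eqref{eq:count} would give $m\leq q^{h-1}-1$. Hence every line through $d$ has such a point, and a plane $\pi$ through $d$ contains $q+2$ points of $\mathcal{D}$.

With respect to bases of $K$ and $M$, the set $\mathcal{D}$ is defined by the vanishing of all $2\times 2$ minors. Since $\pi\not\subseteq\mathcal{D}$, one of these minors is a nonzero quadratic form on $\pi$. Its zero set is a nondegenerate conic or lies in the union of two lines. By \ref{claim:cap}, we get $|\pi\cap\mathcal{D}|\leq\max\{q+1,4\}<q+2$, a contradiction.
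\end{proof}

This completes the proof of Proposition \ref{pr:fields}. For Laguerre planes, we need a version in which no linear structure is given. We use the following theorem of Kegel \cite{Kegel}: \textit{if a finite group $G$ has nilpotent subgroups $A,B,C$ with $G=AB=BC=CA$, then $G$ is nilpotent.}

\begin{proposition}\label{pr:affine}
Let $X$ be a set of size $N=2^n$, and let $G,G'\leq\Sym(X)$ be permutation isomorphic to $\AGL(1,N)$. Assume that for every $x\in X$ there is a cyclic group $B(x)\leq\Sym(X)$, fixing $x$ and regular on $X\setminus\{x\}$, such that $(G_x,B(x),G'_x)$ has a link of length $N-1$. Then $G=G'$.
\end{proposition}
\begin{proof}
The case $N=2$ is trivial, so let $n\geq 2$. By Lemma \ref{lm:product} and Kegel's theorem, the group $\langle G_x,B(x),G'_x\rangle$ is nilpotent. Hence it has a central element $z\neq 1$. The groups $G_x$ and $G'_x$ are abelian and regular on $X\setminus\{x\}$, so each is its own centralizer in $\Sym(X\setminus\{x\})$. It follows that $z\in G_x\cap G'_x$.

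Put $H=G\cap G'$. Let $T$ be the translation group of $G$, and let $T_0=H\cap T$. Every element of $H\setminus T_0$ fixes exactly one point, and we have just seen that every point is fixed by such an element. Therefore $|H|>N$. The number of orbits of $H$ on $X$ is
\[\frac{N+|H|-|T_0|}{|H|}=1+\frac{N-|T_0|}{|H|}.\]
Since this is an integer and $0\leq N-|T_0|<|H|$, we have $T_0=T$. Thus $T$ is a Sylow $2$-subgroup of $G'$, which means that it is also the translation group of $G'$.

Fix $x\in X$, and identify $X$ with $T\cong\mathbb{F}_2^n$, taking $x$ as the origin. The groups $G_x$ and $G'_x$ normalize $T$, so they lie in $\GL(n,2)$. The same holds for $B(x)\subseteq G_xG'_x$. Each of these three groups is cyclic and transitive on the nonzero vectors. Its span is thus a commutative irreducible algebra, that is, a field of order $2^n$. Proposition \ref{pr:fields} applies with $q=2$, $h=n$ and $m=2^n-1$. It gives $G_x=G'_x$, whence $G=TG_x=G'$.
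\end{proof}

\section{Pseudo-arcs with three regular members}
\label{sec:arcs}

\begin{proposition}\label{pr:arcs}
Let $\mathcal{K}$ be a pseudo-arc in $\mathbb{F}_q^{3h}$ with three regular members. Assume that one of the following holds:
\begin{enumerate}
\item $|\mathcal{K}|>q^{h-1}+3$, and $|\mathcal{K}|>2q+1$ if $h=2$.
\item $\mathcal{K}$ is a pseudo-oval or a pseudo-hyperoval.
\end{enumerate}
Then $\mathcal{K}$ is elementary.
\end{proposition}
\begin{proof}
We may assume that $h\geq 2$. Take the regular members as $X_1,X_2,X_3$ in \eqref{eq:normal}. By Lemma \ref{lm:field}, there are subfields $K,L,M$ of order $q^h$ which contain all $a_t$, all $b_t$ and all $c_t$, respectively.

In case (1), Proposition \ref{pr:fields} gives $K=M$. Case (2) is contained in case (1) unless $q=h=2$. For these values $K=M$ holds anyway, because $\GL(2,2)$ has only one subgroup of order $3$.

Now $K$, acting diagonally on $W\oplus W\oplus W$, leaves $X_1,X_2,X_3$ invariant. It commutes with $a_t$ and $c_t$, so it also leaves every $Y_t$ invariant.
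\end{proof}

We recall how this translates into coding theory, cf.\ \cite{AdriaensenBall}. Let $\mathcal{C}\subseteq\mathbb{F}_{q^h}^\ell$ be an $\mathbb{F}_q$-linear code with $q^{3h}$ words, and assume that it is MDS, that is, any three coordinates determine the word. Two such codes are \textit{$\mathbb{F}_q$-equivalent} if they differ by a permutation of the coordinates and by $\mathbb{F}_q$-linear bijections in the individual coordinates. Let $\mathcal{C}_j$ be the subcode of the words vanishing at $j$, with this coordinate deleted. This is the \textit{shortened code,} called a projection in \cite{AdriaensenBall}.

Let $V$ be the $\mathbb{F}_q$-dual of $\mathcal{C}$, and let $X_j\leq V$ be the annihilator of the words vanishing at $j$. The $X_j$ form a pseudo-arc $\mathcal{K}$, and $V/X_j$ is the dual of $\mathcal{C}_j$. The code $\mathcal{C}$ is $\mathbb{F}_q$-equivalent to an $\mathbb{F}_{q^h}$-linear code if and only if it can be made into an $\mathbb{F}_{q^h}$-space in which the kernels of all coordinates are subspaces. By duality, this says that $\mathcal{K}$ is elementary. In the same way, $\mathcal{C}_j$ is $\mathbb{F}_q$-equivalent to an $\mathbb{F}_{q^h}$-linear code if and only if $X_j$ is regular.

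\section{Laguerre planes and full codes}

A Laguerre plane of order $N\geq 2$ has $N(N+1)$ points, partitioned into $N+1$ \textit{generators} of size $N$. Its \textit{circles} meet each generator once, and any three points on distinct generators lie on a unique circle. Two circles \textit{touch} if they have exactly one common point.

The derived plane at a point $p$ consists of the points outside the generator of $p$. Its lines are the circles through $p$ and the generators not containing $p$. It is an affine plane of order $N$, in which two distinct circles are parallel if and only if they touch at $p$.

The Laguerre plane is ovoidal if the points of each generator can be labelled by $\mathbb{F}_N$ so that the circles, read as words of length $N+1$, form a linear code. Indeed, the coordinate functionals of such a code form an oval of $\PG(2,N)$, and the words are the plane sections of the cone over this oval which miss the vertex.

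In even order it is convenient to add one more coordinate.

\begin{definition}
Let $J$ be a set of size $N+2$, and let $X_j$, $j\in J$, be sets of size $N$. A \emph{full code} of order $N$ is a subset $\mathcal{C}\subseteq\prod_{j\in J}X_j$ whose projection onto any three coordinates is bijective. A \emph{point} of $\mathcal{C}$ is a pair $p=(i,x)$ with $i\in J$ and $x\in X_i$. The \emph{plane} $\mathcal{A}_p$ is the set of words $w$ with $w_i=x$. Its lines are the sets $\{w\in\mathcal{A}_p\mid w_j=y\}$, where $j\neq i$ and $y\in X_j$.
\end{definition}

The plane $\mathcal{A}_p$ has $N^2$ elements and $N+1$ parallel classes of lines, and lines from different classes meet exactly once. Hence it is an affine plane of order $N$. In particular, any two of its elements lie on a line, and we obtain:
\begin{equation}\label{eq:even}
\text{two distinct words of a full code agree in $0$ or $2$ coordinates.}
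\end{equation}

The next lemma is well known, cf.\ \cite{Heise}. We include the proof, which rests on Qvist's theorem that the tangents of an oval in a projective plane of even order pass through a common point, the \textit{nucleus.}

\begin{lemma}\label{lm:extend}
Let $\mathcal{L}$ be a Laguerre plane of even order $N$. Its circles extend, by one further coordinate, to a full code. For every point $p$ of $\mathcal{L}$, the plane $\mathcal{A}_p$ is Desarguesian if and only if the derived plane of $\mathcal{L}$ at $p$ is.
\end{lemma}
\begin{proof}
For a circle $C$, let $[C]$ consist of $C$ and the circles touching it. There are $N-1$ circles touching $C$ at each of its points, so $|[C]|=N^2$.

Let $D,D'\in[C]$ be distinct circles with a common point $p$. If $p\in C$, then both are parallel to $C$ in the derived plane at $p$, so they touch. If $p\notin C$, we pass to the projective closure of the derived plane at $p$. The points of $C$ in this plane, together with the infinite point of the generators, form an oval. The lines $D$, $D'$ and the line at infinity are tangents of this oval. Hence $D$ and $D'$ pass through the nucleus, which is at infinity, and again they touch.

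Thus two circles of $[C]$ share at most one point. As $|[C]|=N^2$, every point lies on exactly $N$ of them. A circle $D\in[C]$ therefore touches $(N+1)(N-1)$ circles of $[C]$, that is, all the others. This shows that $[D]=[C]$. So the $N^3$ circles fall into $N$ classes $[C]$, and we take the class as the new coordinate. Two distinct words still agree in at most two coordinates, so the extended code is full.

The elements of $\mathcal{A}_p$ are the circles through $p$. Its lines correspond to the points of the derived plane at $p$ and to the parallel classes of circles in that plane. The projective closures of the two planes are therefore dual to each other.
\end{proof}

\section{Full codes with Desarguesian planes}
\label{sec:codes}

In this section, $\mathcal{C}$ is a full code of order $N=2^n$, $F=\mathbb{F}_N$, and $1,2,3,u$ are four distinct elements of $J$. We call a point $p$ \textit{Desarguesian} if $\mathcal{A}_p$ is.

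For each Desarguesian point $p=(i,x)$, we fix an isomorphism of $\mathcal{A}_p$ with the affine plane over $F$. Every parallel class then consists of the level sets of an affine function. This gives bijections $\theta^p_j:X_j\to F$, for $j\neq i$, such that $w\mapsto w_j\theta^p_j$ is an affine function on $\mathcal{A}_p$. If $i\neq u$, we put
\[G^p=\theta^p_u\,\AGL(1,F)\,(\theta^p_u)^{-1}\leq\Sym(X_u).\]
The point stabilizers of $G^p$ are copies of the right multiplication group of the coordinate field of $\mathcal{A}_p$.

\begin{proposition}\label{pr:codes}
Assume that all points $(1,x)$, all points $(2,y)$ and one point $p=(3,z)$ are Desarguesian. Then the sets $X_j$ can be labelled by $F$ so that $\mathcal{C}$ becomes a linear code.
\end{proposition}

The proof is divided into four claims.

\begin{claim}\label{claim:link}
Let $o$ be a word such that the points $p_k=(k,o_k)$, $k=1,2,3$, are Desarguesian. Then the stabilizers of $o_u$ in $G^{p_3}$, $G^{p_1}$ and $G^{p_2}$, in this order, have a link of length $N-1$.
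\end{claim}
\begin{proof}
For $k\in\{1,2,3\}$, let $\ell_k$ be the set of the $N$ words which agree with $o$ in the two coordinates of $\{1,2,3\}\setminus\{k\}$. For $t\in J\setminus\{1,2,3\}$, define the bijection
\[\tau_{k,t}:X_u\to X_t,\qquad w_u\mapsto w_t\quad (w\in\ell_k).\]
The $N-1$ triples of permutations
\[a_t=\tau_{1,t}\tau_{2,t}^{-1},\qquad b_t=\tau_{2,t}\tau_{3,t}^{-1},\qquad c_t=\tau_{1,t}\tau_{3,t}^{-1}\]
of $X_u$ satisfy $a_tb_t=c_t$.

The sets $\ell_1$ and $\ell_2$ are lines of $\mathcal{A}_{p_3}$. Take $o$ as the origin of this plane, and put $\varphi_j(w)=w_j\theta_j^{p_3}-o_j\theta_j^{p_3}$ for $j\neq 3$. These are $N+1$ pairwise independent linear forms, with $\ell_1=\ker\varphi_2$ and $\ell_2=\ker\varphi_1$. Write $\varphi_t=\alpha_t\varphi_1+\beta_t\varphi_2$. The ratios $\alpha_t/\beta_t$ run through $F^*$, each value occurring once.

On $\ell_1$ we have $\varphi_t=(\alpha_t/\alpha_u)\varphi_u$, and on $\ell_2$ we have $\varphi_t=(\beta_t/\beta_u)\varphi_u$. Hence, in the labelling $\theta_u^{p_3}$, the permutation $a_t$ is the homothety with centre $o_u$ and ratio $\alpha_t\beta_u/(\beta_t\alpha_u)$. So the $a_t$ enumerate the stabilizer of $o_u$ in $G^{p_3}$ without repetition. The same computation in $\mathcal{A}_{p_1}$ and $\mathcal{A}_{p_2}$ gives the corresponding statements for the $b_t$ and the $c_t$.
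\end{proof}

\begin{claim}\label{claim:equal}
We have $G^s=G^p$ for every point $s$ of the form $(1,x)$ or $(2,y)$.
\end{claim}
\begin{proof}
By symmetry, we may assume that $s=(2,y)$. For any $\xi\in X_u$, there is a word $o$ with $o_2=y$, $o_3=z$ and $o_u=\xi$. The point $p_1=(1,o_1)$ is Desarguesian by hypothesis. By \ref{claim:link}, the triple $(G^p_\xi,G^{p_1}_\xi,G^s_\xi)$ has a link of length $N-1$. The claim follows from Proposition \ref{pr:affine}.
\end{proof}

From now on, we identify $X_j$ with $F$ by means of $\theta_j^p$, for all $j\neq 3$. Then $G^p=\AGL(1,F)$. A word is determined by its coordinates $w_1,w_2,w_u$, which can be chosen freely. For $j\notin\{1,2,3,u\}$, we write $w_j=f_j(w_1,w_2,w_u)$.

\begin{claim}\label{claim:affine}
Every $f_j$ is an affine function $F^3\to F$.
\end{claim}
\begin{proof}
Let $s=(1,x)$. By \ref{claim:equal}, the permutation $\theta_u^s$ of $F$ normalizes $\AGL(1,F)$. It therefore normalizes the translation group, and its additive part normalizes $F^*$. Hence it belongs to $\mathrm{A\Gamma L}(1,F)$. After applying a field automorphism to the coordinates of $\mathcal{A}_s$, and so to all $\theta_j^s$ simultaneously, we may assume that $\theta_u^s$ is affine.

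The set $\ell=\mathcal{A}_s\cap\mathcal{A}_p$ is a line of both planes. Let $j\notin\{1,3\}$. Since $\ell$ is a line of $\mathcal{A}_p$, the coordinate $w_j$ is a bijective affine function of $w_u$ on $\ell$. Since $\ell$ is a line of $\mathcal{A}_s$, the value $w_j\theta_j^s$ is an affine function of $w_u\theta_u^s$ on $\ell$, and hence of $w_u$. It follows that $\theta_j^s$ is affine. Thus all coordinates $w_j$ with $j\notin\{1,3\}$ are affine functions on $\mathcal{A}_s$. As $w_2$ and $w_u$ form a coordinate system of this plane, $f_j(x,y,\xi)$ is affine in $(y,\xi)$ for each fixed $x$. By symmetry, it is affine in $(x,\xi)$ for each fixed $y$.

The first property gives $f_j(x,y,\xi)=g_0(x)+g_1(x)y+g_2(x)\xi$. By the second, $g_2$ is constant and $g_0,g_1$ are affine. Hence
\[f_j(x,y,\xi)=\alpha+\beta x+\gamma y+\delta\xi+\varepsilon xy\]
with constants in $F$. The coordinates $2,u,j$ determine the word, so $x\mapsto f_j(x,y,\xi)$ is injective for all $y$ and $\xi$. This means that $\beta+\varepsilon y\neq 0$ for all $y\in F$, which forces $\varepsilon=0$.
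\end{proof}

After translating the labels, we may assume that the coordinates $w_j$, $j\neq 3$, are linear forms in $(w_1,w_2,w_u)$.

\begin{claim}\label{claim:last}
The set $X_3$ can be labelled by $F$ so that $w_3$ is a linear form, too.
\end{claim}
\begin{proof}
Any three of the $N+1$ forms $w_j$, $j\neq 3$, are independent, so they define an oval of $\PG(2,N)$. Let $\nu$ be a linear form representing its nucleus. Replacing the coordinate $w_3$ by $\nu$ gives another full code. We apply \eqref{eq:even} to both codes. In each of them, two distinct words agree at the coordinate $3$ if and only if they agree at exactly one other coordinate. Hence $w_3$ and $\nu$ have the same level sets.
\end{proof}

The claims \ref{claim:affine} and \ref{claim:last} prove Proposition \ref{pr:codes}.

\section{Ovoidal Laguerre planes and elementary pseudo-arcs}

The following theorem collects what has been proved.

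\begin{theorem}
\begin{enumerate}
\item A finite Laguerre plane is ovoidal if and only if all its derived planes are Desarguesian.
\item A Laguerre plane of even order is ovoidal if its derived planes are Desarguesian at all points of two generators and at one point of a third generator.
\item For every $q$ and $h$, a pseudo-oval or pseudo-hyperoval in $\mathbb{F}_q^{3h}$ is elementary if and only if it has three regular members.
\item Let $\mathcal{C}\subseteq\mathbb{F}_{q^h}^\ell$ be an $\mathbb{F}_q$-linear MDS code with $q^{3h}$ words. Assume that $\ell>q^{h-1}+3$, and that $\ell>2q+1$ if $h=2$. If three of the shortened codes $\mathcal{C}_j$ are $\mathbb{F}_q$-equivalent to $\mathbb{F}_{q^h}$-linear codes, then so is $\mathcal{C}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (2), the order is a power of $2$, since it is even and is the order of a Desarguesian plane. By Lemma \ref{lm:extend}, the circles extend to a full code which satisfies the hypothesis of Proposition \ref{pr:codes}. This code is linear after relabelling. Deleting the added coordinate, we see that the Laguerre plane is ovoidal.

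In (1), the derived planes of an ovoidal Laguerre plane are Desarguesian, as one sees by projecting the cone from the given point. The converse follows from (2) in even order. In odd order it follows from \cite{ChenKaerlein}, where it is shown that one Desarguesian derived plane makes the Laguerre plane Miquelian, that is, ovoidal over a conic.

Parts (3) and (4) follow from Proposition \ref{pr:arcs} and the translation given after its proof.
\end{proof}

Two comments are in order.
\begin{enumerate}
\item An elementary pseudo-oval defines a generalized quadrangle $T_2(O)$ of Tits, see \cite[Chapter 8]{PayneThas}. Hence a translation generalized quadrangle of order $q^h$ is of this type as soon as three members of its pseudo-oval are regular.
\item We do not know whether one or two regular members suffice when $q$ is even. Our argument needs a group in each of the three positions of the link. The existence of a finite Laguerre plane that is not ovoidal is not decided here either; by the theorem, such a plane must have a non-Desarguesian derived plane.
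\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AdriaensenBall}
S. Adriaensen and S. Ball, On additive MDS codes with linear projections, \textit{Finite Fields Appl.} 91 (2023), 102255.

\bibitem{CasseThasWild}
L. R. A. Casse, J. A. Thas and P. R. Wild, $(q^n+1)$-sets of $\PG(3n-1,q)$, generalized quadrangles and Laguerre planes, \textit{Simon Stevin} 59 (1985), 21--42.

\bibitem{ChenKaerlein}
Y. Chen and G. Kaerlein, Eine Bemerkung \"uber endliche Laguerre- und Minkowski-Ebenen, \textit{Geom. Dedicata} 2 (1973), 193--194.

\bibitem{Heise}
W. Heise, Optimal codes, $n$-arcs and Laguerre geometry, \textit{Acta Inform.} 6 (1976), 403--406.

\bibitem{HughesPiper}
D. R. Hughes and F. C. Piper, \textit{Projective Planes,} Springer, 1973.

\bibitem{Kegel}
O. H. Kegel, Zur Struktur mehrfach faktorisierter endlicher Gruppen, \textit{Math. Z.} 87 (1965), 42--48.

\bibitem{Nagy}
G. P. Nagy, Linear groups as right multiplication groups of quasifields, \textit{Des. Codes Cryptogr.} 72 (2014), 153--164.

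\bibitem{PayneThas}
S. E. Payne and J. A. Thas, \textit{Finite Generalized Quadrangles,} 2nd ed., European Mathematical Society, 2009.

\bibitem{RotteyVandeVoorde}
S. Rottey and G. Van de Voorde, Pseudo-ovals in even characteristic and ovoidal Laguerre planes, \textit{J. Combin. Theory Ser. A} 129 (2015), 105--121.

\bibitem{Steinke}
G. F. Steinke, On the structure of finite elation Laguerre planes, \textit{J. Geom.} 41 (1991), 162--179.

\bibitem{Thas}
J. A. Thas, Regular pseudo-hyperovals and regular pseudo-ovals in even characteristic, \textit{Innov. Incidence Geom.} 17 (2019), 77--84.

\end{thebibliography}

\end{document}
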